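\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=1.05in,vmargin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\Psicl}[1]{\Psi_{\mathrm{cl}}^{#1}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Vol}{Vol}

\title[An elliptic identity for the Steklov operator]
{An elliptic identity for the Steklov operator on differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Huang, and Liao recently showed that Karpukhin's Dirichlet-to-Neumann
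operator $\Lambda$ on $p$-forms is a classical pseudodifferential operator of
order one, elliptic on coclosed forms. We give a shorter proof of their
theorem in the same generality. The exterior derivative of the extension
defining $\Lambda\varphi$ is a harmonic field whose boundary components are
$d\varphi$ and $\Lambda\varphi$. Its coclosedness, read on the boundary, is an
identity $A\Lambda=B$ with $A$ elliptic, and the symmetry of $\Lambda$ allows
one to divide by $A$. No Schur complement is formed, no kernel is identified,
and no solvability condition is checked. We also derive such an identity from
Cauchy's formula, so that the only pseudodifferential theory required is the
calculus on closed manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, $(M,g)$ is a connected, compact, oriented, smooth Riemannian
manifold of dimension $n\geq2$. Its boundary $\Sigma$ is smooth and nonempty,
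with inclusion $i:\Sigma\to M$ and outward unit normal $\nu$. The Steklov
eigenvalues of $M$ are those of the map $u|_\Sigma\mapsto\partial_\nu u$,
where $u$ is a harmonic function. This map is an elliptic pseudodifferential
operator of order one, a fact on which much of its spectral theory rests; see
the survey \cite{CGGS}.

Versions of the map for differential forms were introduced by Joshi and
Lionheart \cite{JL}, Belishev and Sharafutdinov \cite{BS}, and Raulot and Savo
\cite{RS}. We are concerned with Karpukhin's variant \cite{Kar} of the second
of these. For each $\varphi\in\Omega^p(\Sigma)$ the problem
\begin{equation}\label{eq:extension}
  \Delta\omega=0,\qquad \delta\omega=0,\qquad i^*\omega=\varphi
\end{equation}
has a solution $\omega\in\Omega^p(M)$, smooth up to the boundary, and
$d\omega$ depends only on $\varphi$ \cite[Proposition~3.11]{Kar}. Karpukhin's
operator is
\begin{equation}\label{eq:Lambda}
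  \Lambda\varphi=i^*\iota_\nu d\omega .
\end{equation}
Its eigenvalues on coclosed $p$-forms, repeated according to multiplicity, are
written $\sigma_j^{(p)}$.

\subsection{The question}

For $p\geq1$ the operator $\Lambda$ kills all exact forms, so it cannot be
elliptic. Karpukhin suggested that it should be an elliptic pseudodifferential
operator on coclosed forms \cite[Remark~2.4]{Kar}, and whether it is
pseudodifferential became Open Question~7.19 of \cite{CGGS}. Chen, Huang, and
Liao settled this in \cite[Theorem~1.1]{CHL}. Our purpose is to simplify the
proof of that theorem. The results of \cite{CHL} on conformal non-rigidity and
on sharpness of the Hersch--Payne--Schiffer inequality are independent of it
and are not treated here.

\subsection{Main results}

Write $\Psicl m$ for classical pseudodifferential operators of order at most
$m$, $\sigma_m$ for the principal symbol, and $\Psi^{-\infty}$ for operators
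with smooth kernel. Let $\Pi_p$ be the $L^2$-orthogonal projection onto the
coclosed $p$-forms on $\Sigma$. For $0\neq\xi\in T^*\Sigma$, let $\iota_\xi$
be contraction with the vector dual to $\xi$, and put
\begin{equation}\label{eq:pi}
  \pi_p(\xi)=\Id-|\xi|^{-2}\,\xi\wedge\iota_\xi
            =|\xi|^{-2}\,\iota_\xi(\xi\wedge\,\cdot\,)
  \qquad\text{on }\ext^pT^*\Sigma .
\end{equation}

\begin{theorem}[Chen--Huang--Liao]\label{thm:main}
For every $(M,g)$ as above and $0\leq p\leq n-2$, the following hold.
\begin{enumerate}
\item[(a)] $\Lambda\in\Psicl1(\Sigma;\ext^pT^*\Sigma)$ and
$\sigma_1(\Lambda)=|\xi|\pi_p$.
\item[(b)] $\Pi_p\in\Psicl0$, $\sigma_0(\Pi_p)=\pi_p$, and
$\Lambda=\Pi_p\Lambda\Pi_p$.
\item[(c)] For some $\mathcal Q_p=\Pi_p\mathcal Q_p\Pi_p\in\Psicl{-1}$, both
$\mathcal Q_p\Lambda-\Pi_p$ and $\Lambda\mathcal Q_p-\Pi_p$ lie in
$\Psi^{-\infty}$.
\item[(d)] In the space of coclosed $L^2$ forms, $\Lambda$ with domain
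$H^1\Omega^p(\Sigma)\cap\ker\delta_\Sigma$ is self-adjoint and nonnegative,
and its resolvent is compact.
\end{enumerate}
\end{theorem}

The theorem improves the remainder in the Weyl law of Girouard, Karpukhin,
Levitin, and Polterovich \cite{GKLP}, as follows.

\begin{corollary}[{\cite[Corollary~1.2]{CHL}}]\label{cor:Weyl}
Let $c_\Sigma=(2\pi)^{1-n}\Vol(\mathbb B^{n-1})\Vol(\Sigma)$, where
$\mathbb B^{n-1}$ is the Euclidean unit ball. For $0\leq p\leq n-2$ and
$t\to\infty$,
\[
  \#\{j:\sigma_j^{(p)}<t\}=\binom{n-2}{p}c_\Sigma\,t^{n-1}+O(t^{n-2}).
\]
\end{corollary}

\subsection{Method and relation to previous work}

The proof in \cite{CHL} works with the potential $\omega$. Its normal
component on $\Sigma$ is an auxiliary unknown, which must be solved for and
then eliminated. This leads to a Schur complement built from four boundary
operators. To justify it, one identifies the kernel of one block with the
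normal traces of relative harmonic fields, and shows that the range of another
block is orthogonal to that kernel. The algebraic form of this elimination
goes back to Sharafutdinov and Shonkwiler \cite[Section~2]{SS}. Jin and Wang
\cite[Section~2]{JW} use it to compute the full symbol of $\Lambda$, and refer
to \cite{CHL} for its justification.

We work with the field $F=d\omega$ instead. Its boundary value is
\[
  F|_\Sigma=d_\Sigma\varphi+\nu^\flat\wedge\Lambda\varphi ,
\]
which contains the datum, the answer, and no auxiliary unknown. Since $F$ is
harmonic, its normal derivative is a pseudodifferential operator applied to
$F|_\Sigma$. The equation $\delta F=0$ therefore becomes an identity
$A\Lambda=B$ with $\sigma_1(A)=|\xi|\Id$ and $\sigma_2(B)=|\xi|^2\pi_p$.
We already know that $\Lambda\varphi$ solves this equation, so solvability
never comes up. The kernel of $A$ contributes a term of finite rank, which is
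smoothing simply because $\Lambda$ is symmetric.

The closest precedent we know is the work of Enciso and Valero
\cite[Section~2]{EV}. They apply the Dirichlet-to-Neumann map of the Hodge
Laplacian to Beltrami fields on a $3$-manifold, in order to show that their
normal-to-tangential map is pseudodifferential. Also, Sharafutdinov and
Shonkwiler \cite[Section~2]{SS} obtain relations among boundary operators by
differentiating harmonic extensions. What we add is the identity for $\Lambda$
and the division argument, which together prove part~(a). Parts (b)--(d) and
Corollary~\ref{cor:Weyl} follow from (a) by routine steps, for which we follow
\cite{CHL}; they are proved below in full.

Section~\ref{sec:preliminaries} fixes notation and lists the facts we use.
Section~\ref{sec:pdo} contains the whole proof. Like \cite{CHL} and \cite{JW},
it takes the theorem of Joshi and Lionheart on the unconstrained equation
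$\Delta u=0$ as known. Section~\ref{sec:Cauchy} is optional and shows that
even this input can be dropped.

\section{Preliminaries}\label{sec:preliminaries}

Forms are complex valued, and forms of negative degree are zero. The $L^2$
products $(\cdot,\cdot)_M$ and $(\cdot,\cdot)_\Sigma$ are linear in the first
argument, and $\Delta=d\delta+\delta d$.

\subsection{Traces and Green's formula}

Put $\bt u=i^*u$ and $\bn u=i^*\iota_\nu u$. Regarding forms on $\Sigma$ as
tangential sections of $\ext T^*M|_\Sigma$, we have
$u|_\Sigma=\bt u+\nu^\flat\wedge\bn u$. Green's formula reads
\begin{equation}\label{eq:Green}
  (du,v)_M=(u,\delta v)_M+(\bt u,\bn v)_\Sigma .
\end{equation}
For a solution $\omega$ of \eqref{eq:extension}, set $F_\varphi=d\omega$. As
$\delta d\omega=\Delta\omega-d\delta\omega=0$, we have
\begin{equation}\label{eq:field}
  dF_\varphi=0,\qquad \delta F_\varphi=0,\qquad
  F_\varphi|_\Sigma=d_\Sigma\varphi+\nu^\flat\wedge\Lambda\varphi .
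\end{equation}
Thus \eqref{eq:Green} gives $(du,F_\varphi)_M=(\bt u,\Lambda\varphi)_\Sigma$
for all $u\in\Omega^p(M)$. Take for $u$ first a solution of
\eqref{eq:extension} with datum $\psi$, and then the exterior derivative of
any smooth extension of $\gamma\in\Omega^{p-1}(\Sigma)$. The results are
\begin{equation}\label{eq:symmetry}
  (\psi,\Lambda\varphi)_\Sigma=(F_\psi,F_\varphi)_M,\qquad
  (d_\Sigma\gamma,\Lambda\varphi)_\Sigma=0 .
\end{equation}
So on smooth forms $\Lambda$ is symmetric and nonnegative, and its values are
coclosed, as is known from \cite{BS,Kar}.

\subsection{Classical boundary operators}

Besides the rules for products, adjoints, and Sobolev continuity, we use two
textbook facts about operators on a vector bundle over a closed manifold
\cite[Chapter~I]{Shubin}.
\begin{enumerate}
\item[(E1)] If $A\in\Psicl a$ is elliptic, then $\ker A$ has finite dimension
and consists of smooth sections. There is a two-sided parametrix
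$A^+\in\Psicl{-a}$, with principal symbol $\sigma_a(A)^{-1}$, such that
$\Id-A^+A$ is the orthogonal projection onto $\ker A$.
\item[(E2)] A formally self-adjoint elliptic operator in $\Psicl1$ is
self-adjoint on the domain $H^1$ and has compact resolvent.
\end{enumerate}
Our convention is $\sigma_1(d)=\ii\,\xi\wedge{}$ and
$\sigma_1(\delta)=-\ii\,\iota_\xi$.

The next statement is \cite[Theorem~1.1(i) and Proposition~3.1]{JL}. There the
normal derivative is taken componentwise in boundary normal coordinates, which
differs from $\nabla_\nu$ only by a bundle endomorphism.

\begin{theorem}[Joshi--Lionheart]\label{thm:JL}
Let $n\geq3$ and $0\leq k\leq n$. There is
$\mathcal N\in\Psicl1(\Sigma;\ext^kT^*M|_\Sigma)$ with
$\sigma_1(\mathcal N)=|\xi|\Id$ such that
$\nabla_\nu u=\mathcal N(u|_\Sigma)$ whenever $u\in\Omega^k(M)$ and
$\Delta u=0$.
\end{theorem}

The analogous statement for functions is classical in every dimension
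$n\geq2$; see \cite[Chapter~7, \S11]{Taylor}.

\section{Pseudodifferential structure}\label{sec:pdo}

\subsection{The elliptic identity}

\begin{proposition}\label{prop:identity}
For some integer $a$, there are an elliptic $A\in\Psicl a$ and a
$B\in\Psicl{a+1}$, both acting on $\Omega^p(\Sigma)$, such that
\[
  A\Lambda=B\quad\text{on }\Omega^p(\Sigma),\qquad
  \sigma_a(A)^{-1}\sigma_{a+1}(B)=|\xi|\pi_p .
\]
\end{proposition}

\begin{proof}
If $n=2$, then $p=0$ and $\Lambda$ is the scalar map, so $A=\Id$ will do.
Let $n\geq3$, and let $e_1,\dots,e_{n-1}$ be a local orthonormal frame of
$T\Sigma$. Along $\Sigma$,
\[
  -\delta u=\iota_\nu\nabla_\nu u+\sum_j\iota_{e_j}\nabla_{e_j}u .
\]
The sum does not depend on the frame and involves only $u|_\Sigma$. Take
$\mathcal N$ from Theorem~\ref{thm:JL} with $k=p+1$, and define
\[
  W=\bn\,\mathcal N+\bt\sum_j\iota_{e_j}\nabla_{e_j}\in\Psicl1 .
\]
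Then $W(u|_\Sigma)=-\bt\delta u$ for every $(p+1)$-form $u$ with $\Delta u=0$.
For tangential $\alpha$ and $\beta$,
\[
  \sigma_1(W)(\alpha+\nu^\flat\wedge\beta)=|\xi|\beta+\ii\,\iota_\xi\alpha .
\]
By \eqref{eq:field}, $F_\varphi$ is harmonic and coclosed, and so
\[
  W(\nu^\flat\wedge\Lambda\varphi)=-W(d_\Sigma\varphi).
\]
This says $A\Lambda=B$ for $A=W(\nu^\flat\wedge\,\cdot\,)$ and
$B=-Wd_\Sigma$. Their symbols are $\sigma_1(A)=|\xi|\Id$ and
$\sigma_2(B)=\iota_\xi(\xi\wedge\,\cdot\,)=|\xi|^2\pi_p$.
\end{proof}

\subsection{The principal symbol and the coclosed realization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $\kappa_1,\dots,\kappa_r$ be an orthonormal basis of $\ker A$. Apply
$A^+$ to $A\Lambda\varphi=B\varphi$. By (E1) and the symmetry of $\Lambda$,
\begin{equation}\label{eq:division}
  \Lambda\varphi
  =A^+B\varphi+\sum_{j}(\Lambda\varphi,\kappa_j)_\Sigma\,\kappa_j
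  =A^+B\varphi+\sum_{j}(\varphi,\Lambda\kappa_j)_\Sigma\,\kappa_j .
\end{equation}
The forms $\kappa_j$ and $\Lambda\kappa_j$ are smooth, so the last sum is an
operator with smooth kernel applied to $\varphi$. Since $A^+B\in\Psicl1$ has
principal symbol $|\xi|\pi_p$, part (a) follows.

(b) By the Hodge decomposition on $\Sigma$,
$\Pi_p=\Id-d_\Sigma\delta_\Sigma\Delta_\Sigma^+$. This operator lies in
$\Psicl0$ and has symbol $\pi_p$. The values of $\Lambda$ are coclosed by
\eqref{eq:symmetry}, so $\Pi_p\Lambda=\Lambda$. Taking adjoints gives
$\Lambda\Pi_p=\Lambda$.

(c) Choose a formally self-adjoint $J\in\Psicl1$ with symbol $|\xi|\Id$, and
put
\[
  \mathcal L=\Lambda+(\Id-\Pi_p)J(\Id-\Pi_p).
\]
Then $\mathcal L$ is formally self-adjoint,
$\sigma_1(\mathcal L)=|\xi|\Id$, and
$\mathcal L\Pi_p=\Pi_p\mathcal L=\Lambda$. For
$\mathcal Q_p=\Pi_p\mathcal L^+\Pi_p$ we get
$\mathcal Q_p\Lambda=\Pi_p\mathcal L^+\mathcal L\Pi_p$ and
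$\Lambda\mathcal Q_p=\Pi_p\mathcal L\mathcal L^+\Pi_p$. Both equal $\Pi_p$
modulo $\Psi^{-\infty}$.

(d) By (E2), $\mathcal L$ is self-adjoint on $H^1$ with compact resolvent.
The projection $\Pi_p$ preserves $H^1$ and commutes with $\mathcal L$, so its
range reduces $\mathcal L$. The part of $\mathcal L$ in that range is
$\Lambda$ with domain $H^1\Omega^p(\Sigma)\cap\ker\delta_\Sigma$, which is
therefore self-adjoint with compact resolvent. Applying $\Pi_p$ to smooth
approximations shows that smooth coclosed forms are $H^1$-dense in this
domain. Nonnegativity now follows from \eqref{eq:symmetry}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:Weyl}}

Let $N_q(t)$ count the eigenvalues below $t$ of $\sqrt{\Delta_\Sigma}$ on
coclosed $q$-forms, with $N_{-1}=0$. The map $d_\Sigma$ carries each coexact
eigenspace in degree $q-1$ bijectively onto the exact eigenspace in degree $q$
with the same eigenvalue. Hence the count on all $q$-forms is
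$N_q+N_{q-1}+O(1)$. By the sharp Weyl law for operators of Laplace type
\cite{Hormander,LS}, that count equals
$\binom{n-1}{q}c_\Sigma t^{n-1}+O(t^{n-2})$. Induction on $q$ and Pascal's
rule give
\[
  N_p(t)=\binom{n-2}{p}c_\Sigma t^{n-1}+O(t^{n-2}).
\]
The operator $\sqrt{\Delta_\Sigma}$ commutes with $\Pi_p$ and belongs to
$\Psicl1$, with symbol $|\xi|\Id$ \cite{Seeley67}. By Theorem~\ref{thm:main},
$\Lambda-\sqrt{\Delta_\Sigma}\,\Pi_p$ has order zero, so its $L^2$ operator
norm $C$ is finite. The min--max principle then places
$\#\{j:\sigma_j^{(p)}<t\}$ between $N_p(t-C)$ and $N_p(t+C)$. \qed

\section{The identity from Cauchy's formula}\label{sec:Cauchy}

We now prove Proposition~\ref{prop:identity} for all $n\geq2$ without
Theorem~\ref{thm:JL} or its scalar version. The tool is the Cauchy integral of
$d+\delta$. Lemma~\ref{lem:trace} is a Plemelj formula of the kind that
underlies the Calder\'on projector \cite{Seeley66} and the method of layer
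potentials \cite[Chapter~7, \S11]{Taylor}. It is classical, but we include the
proof.

\subsection{Boundary values of the Cauchy integral}

Extend $g$ to a smooth metric on the double $X$ of $M$. Near $\Sigma$ use
normal coordinates $(x,s)$, with $s>0$ inside $M$, so that $\nu^\flat=-ds$.
The operator $D=d+\delta$ on $\ext T^*X$ has symbol $\ii c(\zeta)$, where
$c(\zeta)=\zeta\wedge{}-\iota_\zeta$ and $c(\zeta)^2=-|\zeta|^2$. By (E1),
$E=D^+\in\Psicl{-1}$ satisfies
\begin{equation}\label{eq:E}
  ED=\Id-H,\qquad \sigma_{-1}(E)=\ii c(\zeta)/|\zeta|^2,
\end{equation}
where $H$ projects onto the harmonic forms of $X$. For a smooth section $f$ of
$\ext T^*X|_\Sigma$, let $[f]$ be the distribution
$v\mapsto(f,v|_\Sigma)_\Sigma$. In coordinates it is $f(x)$ times the Dirac
mass at $s=0$. The form $E[f]$ is smooth off $\Sigma$.

\begin{lemma}\label{lem:trace}
As $s\downarrow0$, $E[f](x,s)$ converges to $\mathcal Cf(x)$, where
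$\mathcal C\in\Psicl0(\Sigma;\ext T^*X|_\Sigma)$ and
\[
  \sigma_0(\mathcal C)=\frac{\ii c(\xi)}{2|\xi|}+\frac12c(\nu^\flat).
\]
\end{lemma}

\begin{proof}
A smooth kernel on $X\times X$ contributes a smoothing operator on $\Sigma$.
By a partition of unity we may therefore work in one chart, over which the
bundle is trivialized. Write $\zeta=\xi+\tau\,ds$ and
$b=(1+|\xi|^2)^{1/2}$, the norm being taken at $(x,s)$. By \eqref{eq:E}, the
full symbol of $E$ is
\[
  e=\frac{\ii c(\xi)+\ii\tau c(ds)}{b^2+\tau^2}+r(x,s,\xi,\tau),
\]
with $r$ classical of order $-2$. The Fourier transform of $[f]$ is
$\hat f(\xi)$. Thus, for $s>0$,
\[
  E[f](x,s)=(2\pi)^{1-n}\int \mathrm e^{\ii x\cdot\xi}\,
            k(x,s,\xi)\hat f(\xi)\,d\xi ,
\]
where $k$ is the inverse Fourier transform of $e$ in $\tau$. The inverse
transform of $(b^2+\tau^2)^{-1}$ is $\mathrm e^{-b|s|}/(2b)$, and
multiplication by $\ii\tau$ differentiates it. Hence
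\[
  k(x,s,\xi)=\mathrm e^{-bs}\Bigl(\frac{\ii c(\xi)}{2b}-\frac12c(ds)\Bigr)
   +\frac1{2\pi}\int \mathrm e^{\ii s\tau}\,r(x,s,\xi,\tau)\,d\tau .
\]
The last integral converges absolutely, and $k$ is bounded. Since $\hat f$
decays rapidly, dominated convergence allows us to set $s=0$.

It remains to see that $\int r(x,0,\xi,\tau)\,d\tau$ is a classical symbol of
order $-1$. For $m\geq2$, integration in $\tau$ takes a symbol of order $-m$
to a symbol of order $1-m$, because
$\int(1+|\xi|+|\tau|)^{-l}d\tau=C_l(1+|\xi|)^{1-l}$ for $l\geq2$. It also
takes a function homogeneous of degree $-m$ in $(\xi,\tau)$ to a function
that is smooth and homogeneous of degree $1-m$ on $\xi\neq0$. So the expansion
of $r$ may be integrated term by term.
\end{proof}

\subsection{Second proof of Proposition~\ref{prop:identity}}

Let $\widetilde F$ be $F_\varphi$ extended by zero to $X$. For smooth $v$ on
$X$, \eqref{eq:Green} and \eqref{eq:field} give
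\[
  (F_\varphi,dv)_M=(\Lambda\varphi,\bt v)_\Sigma,\qquad
  (F_\varphi,\delta v)_M=-(d_\Sigma\varphi,\bn v)_\Sigma .
\]
In other words, $D\widetilde F=[f]$ with
$f=\Lambda\varphi-\nu^\flat\wedge d_\Sigma\varphi$. Let $(h_j)$ be an
orthonormal basis of the harmonic $(p+1)$-forms on $X$. Since $\delta h_j=0$,
\eqref{eq:Green} gives $(F_\varphi,h_j)_M=(\varphi,\bn h_j)_\Sigma$. Now
\eqref{eq:E} yields Cauchy's formula
\[
  \widetilde F=E[f]+\sum_j(\varphi,\bn h_j)_\Sigma\,h_j .
\]
Let $s\downarrow0$ and apply $\bn_p$, the component of degree $p$ of $\bn$.
The left side becomes $\Lambda\varphi$, and we obtain $A\Lambda=B$ with
\[
  A\beta=\beta-\bn_p\mathcal C\beta,\qquad
  B\varphi=-\bn_p\mathcal C(\nu^\flat\wedge d_\Sigma\varphi)
           +\sum_j(\varphi,\bn h_j)_\Sigma\,\bn h_j .
\]
The finite sum is smoothing, so $A\in\Psicl0$ and $B\in\Psicl1$. For a
tangential $p$-form $\beta$ and a tangential $(p+1)$-form $\alpha$,
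Lemma~\ref{lem:trace} gives
\[
  \bn_p\sigma_0(\mathcal C)\beta=\frac12\beta,\qquad
  \bn_p\sigma_0(\mathcal C)(\nu^\flat\wedge\alpha)
  =\frac{\ii}{2|\xi|}\,\iota_\xi\alpha .
\]
Therefore $\sigma_0(A)=\frac12\Id$ and $\sigma_1(B)=\frac12|\xi|\pi_p$. This
proves the proposition with $a=0$. \qed

\end{document}
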